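\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[inline]{enumitem}
\usepackage[colorlinks,breaklinks]{hyperref}
\hypersetup{linkcolor=black,citecolor=blue,urlcolor=black}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\term}[1]{\textsf{\textbf{#1}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
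\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Poincar\'e series of binomial edge ideals]{Binomial edge ideals with transcendental multigraded Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a Koszul algebra, the Betti numbers of the residue field have a rational generating function. The graphs whose binomial edge ideals are Koszul were recently classified by LaClair, Mastroeni, McCullough, and Peeva, which raises the question of what happens for all other graphs. Every initial ideal of a binomial edge ideal is squarefree, and monomial ideals have rational multigraded Poincar\'e series by a theorem of Backelin. We prove that, nevertheless, over every field the multigraded Poincar\'e series of almost every binomial edge ideal is transcendental. In positive characteristic a graph on $16$ vertices suffices. In characteristic zero, we show that for each $n\ge 5$ the Hilbert function of the Cox ring of $\Mbar_{0,n}$ can be read from the Poincar\'e series of an explicit graph.
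\end{abstract}

\maketitle

\section{Introduction}

\noindent
We work over a field $\kk$. Let $R$ be a quotient of a polynomial ring over $\kk$, graded by $\NN^n$, and let $M$ be a finitely generated graded $R$-module. The minimal free resolution of $M$ is usually infinite, and its ranks are recorded by the \term{multigraded Poincar\'e series}
\[
P^R_M(\mathbf s,t)=\sum_{i\ge 0}\ \sum_{a\in\NN^n}\dim_\kk \Tor^R_i(M,\kk)_a\; t^i\,\mathbf s^a .
\]
The central case is $M=\kk$. Serre and Kaplansky asked whether the Poincar\'e series of $\kk$ is always rational. Anick \cite{An} showed that it is not, and Roos and Sturmfels \cite{RS} found a toric counterexample. On the other hand, rationality holds for several classes of rings that come from combinatorics. It holds for Koszul algebras, where the Poincar\'e series is determined by the Hilbert series. It holds for all quotients by monomial ideals, with their multigrading, by Backelin \cite{Ba}, and Berglund \cite{Be} gave a formula in this case. Recently, Sam, VandeBogert, and Weyman \cite{SVW} established it for generic determinantal rings in characteristic zero. See \cite{MP} for a survey.

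We study a class of ideals that lies between the monomial and the determinantal ones. All graphs are finite and simple.

\begin{defn}
The \term{binomial edge ideal} of a graph $G$ is
\[
J_G=\big(x_uy_w-x_wy_u \mid uw\in E(G)\big)\subseteq \kk[x_u,y_u\mid u\in V(G)].
\]
The quotient by $J_G$ is denoted $R_G$. It is graded by $\NN^{V(G)}$, with $\deg x_u=\deg y_u=\ee_u$. We write $P_G$ for the multigraded Poincar\'e series $P^{R_G}_\kk$.
\end{defn}

These ideals were introduced in \cite{HHHKR} and \cite{Oh}, and they resemble squarefree monomial ideals in many ways. In particular, all their initial ideals are squarefree \cite{CDG}. The resolution of $\kk$ over $R_G$ has so far been studied through the Koszul property. Completing work begun by Ene, Herzog, and Hibi \cite{EHH}, LaClair, Mastroeni, McCullough, and Peeva \cite{LMMP} proved that $R_G$ is Koszul exactly when $G$ is strongly chordal and claw-free. This determines $P_G$ for those graphs. It is natural to hope for a formula, in the spirit of Backelin and Berglund, that covers every graph.

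Our main result shows that there is no rational formula, and not even an algebraic one.

\begin{theorem}\label{main}
There is a graph $G$ such that, over every field $\kk$, the series $P_G$ is transcendental over $\QQ(\mathbf s,t)$. The same is then true for almost all graphs: the proportion of graphs on $n$ vertices with this property tends to $1$ as $n\to\infty$.

Moreover, there is a graph on $16$ vertices for which $P_G$ is transcendental over every field of positive characteristic.
\end{theorem}

The reason is that the Betti numbers of $\kk$ over binomial edge rings encode interpolation problems. We attach a graph to any family $\cS$ of nonempty subsets of $\{1,\dots,r\}$ that contains the singletons. Its Poincar\'e series determines, by an explicit rule, the Hilbert functions of all the algebras
\[
\kk[z_1,\dots,z_r]\Big/\Big((z_1+\dots+z_r)+\sum_{S\in\cS}(z_l\mid l\in S)^{n_S}\Big),\qquad n_S\ge1 .
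\]
In characteristic $p$, the case $r=3$ already detects the powers of $p$. In characteristic zero we obtain the following.

\begin{theorem}\label{moduli}
Suppose that $\operatorname{char}\kk=0$. For each $n\ge5$ there is an explicit graph $G_n$ such that $P_{G_n}$ determines $h^0(\Mbar_{0,n},L)$ for every line bundle $L$ on the moduli space of stable $n$-pointed rational curves. The series $P_{G_n}$ is transcendental for $n\ge10$.
\end{theorem}

These theorems concern the multigraded series. We do not decide whether the one-variable series $P_G(\one,t)$ can be irrational. We do show that it behaves unlike the series of any monomial ring: for the graph on $16$ vertices, it takes infinitely many values as the characteristic varies (Theorem~\ref{characteristic}). By contrast, the Koszul property of $R_G$ does not depend on the field \cite{LMMP}.

In Section~\ref{modules} we pass from the residue field to a family of modules. This is in the spirit of the treatment of the tent in \cite{LMMP}, where the ring is viewed as a symmetric algebra over the ring of a smaller graph. The key computation is in Section~\ref{marked}. There we identify part of the linear strand of these modules with a module over a tensor product of free algebras. Products of free algebras have been a source of irrational series since the work of L\"ofwall and Roos \cite{LR}. In Section~\ref{powers} we choose the graph so that the algebras displayed above appear. The two theorems are proved in Section~\ref{transcendence}; the geometric input is the theorem of Castravet, Laface, Tevelev, and Ugaglia \cite{CLTU} on the effective cone of $\Mbar_{0,n}$. Section~\ref{char} treats the one-variable series.

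\section{Adding a Vertex and a Cycle}\label{modules}

\noindent
The aim of this section is to extract the Poincar\'e series of certain modules from the series $P_G$. Extending the field does not change Betti numbers, so we may assume that $\kk$ is algebraically closed.

Let $\VV$ be the vector space with basis $x,y$, and let $\VV_u$ be its copy with basis $x_u,y_u$. The group $\GL(\VV)$ acts on $R_H$ for every graph $H$. For $a\in\NN^{V(H)}$ and $C\subseteq V(H)$, we set $a(C)=\sum_{u\in C}a_u$ and $|a|=a(V(H))$. The \term{components} of $a$ are the connected components of the subgraph induced on the support of $a$. The following description is well known.

\begin{lemma}\label{pieces}
Forgetting the subscripts within each component gives an isomorphism
\[
(R_H)_a\cong\bigotimes_{C}\Sym^{a(C)}\VV ,
\]
where $C$ runs over the components of $a$.
\end{lemma}

\begin{proof}
View a monomial of degree $a$ as a filling by $x$'s and $y$'s of $a_u$ slots at each vertex $u$. The space $(J_H)_a$ is spanned by the differences of monomials related by exchanging the contents of two slots at adjacent vertices. These exchanges, together with the permutations at each vertex, generate all permutations of the slots of each component. So two monomials are equal in $R_H$ exactly when they have the same number of $y$'s in each component, and the distinct classes form a basis.
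\end{proof}

The bar complex of $R_H$ in degree $a$ involves only the support of $a$. Hence the series of an induced subgraph is obtained from $P_H$ by setting the variables of the other vertices equal to zero.

Let $\PP^1=\Proj(\Sym\VV)$. For $N\subseteq V(H)$, let $\cQ(H,N)$ be the quotient of $R_H\otimes\cO_{\PP^1}$ by the ideal generated by the kernels of the maps $\VV_u\otimes\cO\to\cO(1)$ with $u\in N$. This is a $\GL(\VV)$-equivariant sheaf of graded $R_H$-modules. Its fiber at the point $y=0$ is $R_H/(y_u\mid u\in N)$. Let $a_N$ be the sum of the numbers $a(C)$ over the components $C$ that meet $N$. Then
\begin{equation}\label{bundle}
\cQ(H,N)_a\cong\cO(a_N)\otimes\bigotimes_{C\cap N=\varnothing}\Sym^{a(C)}\VV .
\end{equation}
Indeed, Lemma~\ref{pieces} gives an equivariant surjection from the left side onto the right side, and shows that it is bijective on the fiber at $y=0$.

\begin{defn}
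For $d\ge1$, we set $M_d(H,N)=H^0\big(\PP^1,\cQ(H,N)(d)\big)$.
\end{defn}

Suppose that $G$ is obtained from $H$ by adding a vertex $v$ with set of neighbors $N$. By Lemma~\ref{pieces} and \eqref{bundle}, the module $M_d(H,N)$ is the part of $R_G$ of degree $d$ in $v$, since the two are the same quotient of $R_H\otimes\Sym^d\VV$. The next statement is the first-order term of Gulliksen's formula for trivial extensions \cite{Gu}.

\begin{prop}\label{vertex}
In this situation, the coefficient of $s_v$ in $P_G$ is $t\,P_H\,P^{R_H}_{M_1(H,N)}$.
\end{prop}

\begin{proof}
Set $M=M_1(H,N)$. The part of the bar complex of $R_G$ of degree one in $v$ consists of tensors with exactly one factor in $M$. Up to a shift by one, it computes $\kk\otimes^{\mathbf L}_{R_H}M\otimes^{\mathbf L}_{R_H}\kk$. A minimal resolution of $M$ shows that $M\otimes^{\mathbf L}_{R_H}\kk$ is a direct sum of shifted copies of $\kk$. So the homology is $\Tor^{R_H}(\kk,\kk)\otimes\Tor^{R_H}(M,\kk)$.
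\end{proof}

We can pass from $M_1$ to $M_d$ by attaching a cycle at $v$.

\begin{prop}\label{cycle}
Let $\Pi$ be a path with vertices $1,\dots,q$, disjoint from $H$, where $q\ge3$. Set $H'=H\sqcup\Pi$ and $N'=N\cup\{1,q\}$. The coefficient of $s_1\cdots s_q$ in $P^{R_{H'}}_{M_1(H',N')}$ is $t^2P^{R_H}_{M_{q-1}(H,N)}$.
\end{prop}

\begin{proof}
We write $\one=\ee_1+\dots+\ee_q$ and $\overline R=R_\Pi/(y_1,y_q)$, and first compute $\Tor^{R_\Pi}(\overline R,\kk)_\one$.

Adding an end of the path to the support of a degree never merges two components. By Lemma~\ref{pieces}, it follows that $y_1$ is regular on $R_\Pi$. It also follows that the map
\[
y_q\colon \big(R_\Pi/(y_1)\big)_a\longrightarrow\big(R_\Pi/(y_1)\big)_{a+\ee_q}
\]
is injective unless $a+\ee_q$ has full support, in which case it is zero. Let $K$ be the Koszul complex on $y_1,y_q$ over $R_\Pi$. Then $H_2(K)=0$, the module $H_1(K)$ lives in degrees $\ge\one$, and $H_1(K)_\one$ is spanned by $x_1\cdots x_{q-1}$ times the exterior generator corresponding to $y_q$. Since $q\ge3$, the complex $K\otimes\kk$ vanishes in degree $\one$. Thus
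\[
\Tor^{R_\Pi}_i(\overline R,\kk)_\one\cong\Tor^{R_\Pi}_{i-2}(H_1(K),\kk)_\one .
\]
This is zero for $i\ne2$. For $i=2$ it is one-dimensional, and the diagonal torus of $\GL(\VV)$ acts on it as on $x^{q-1}y$.

Let $F$ be the bar resolution of $\kk$ over $R_\Pi$, and let $\mathcal C$ be the part of degree $\one$ of $\cQ(\Pi,\{1,q\})\otimes_{R_\Pi}F$. By \eqref{bundle}, this is a bounded complex of direct sums of line bundles of nonnegative degree. It is equivariant and $\GL(\VV)$ acts transitively on $\PP^1$, so its homology sheaves are locally free and can be computed on fibers. The torus acts on the fiber of $\cO(e)\otimes(\det\VV)^{\otimes f}$ at $y=0$ as on $x^{e+f}y^f$. Hence the only homology of $\mathcal C$ is $H_2(\mathcal C)\cong\cO(q-2)$.

We have $R_{H'}=R_H\otimes R_\Pi$ and $\cQ(H',N')=\cQ(H,N)\otimes\cQ(\Pi,\{1,q\})$. So the part of $M_1(H',N')\otimes_{R_\Pi}F$ of degree $\one$ on $\Pi$ is the complex of global sections of $\cQ(H,N)(1)\otimes\mathcal C$. Neither the terms nor the homology of the latter complex have any $H^1$. Therefore the only homology of the complex of sections is the $R_H$-module $M_{q-1}(H,N)$, in homological degree $2$. Applying $-\otimes^{\mathbf L}_{R_H}\kk$ finishes the proof.
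\end{proof}

\section{Marked Bipartite Graphs}\label{marked}

\noindent
Let $H$ be a bipartite graph with parts $A$ and $B$, where $|A|=d+1\ge3$. Let $W$ be a set of edges of $H$, which we call \term{marked}. An edge of $H$ is written $ij$, with $i\in A$ and $j\in B$.

\begin{defn}
The graph $H^+$ is obtained from $H$ by adding, for each marked edge $e=ij$, a vertex $w_e$ adjacent to $i$ and $j$. The graph $G(H,W)$ is obtained from $H^+$ by adding a vertex $v$ adjacent to all of $A\cup B$, and a path $\Pi$ on $d+1$ new vertices whose two ends are adjacent to $v$.
\end{defn}

Next we define the vector space that the Poincar\'e series of this graph will detect. Let $\kk[\tau]$ be the polynomial ring with a variable $\tau_{ij}$ of degree $\ee_i+\ee_j$ for each edge of $H$. We set $\tau_{ij}=0$ for nonedges.

\begin{defn}\label{defD}
Consider the free $\kk[\tau]$-module on generators $g_i$, for $i\in A$, where $\deg g_i=\sum_{i'\in A\smallsetminus i}\ee_{i'}$. The graded vector space $D(H,W)$ is its quotient by the sum of:
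\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the submodule generated by the elements $\sum_{i\in A}\tau_{ij}g_i$, for $j\in B$;
\item the span of the elements $\tau^\alpha g_i$ such that $\alpha_e=0$ for some marked edge $e$.
\end{enumerate}
\end{defn}

The subspace in (ii) is not a submodule. This is what allows $D(H,W)$ to have an irrational Hilbert series.

\begin{theorem}\label{extract}
Set $G=G(H,W)$ and $\mu=\sum_{e=ij\in W}(\ee_i+\ee_{w_e})$. Let $\Phi$ be the coefficient of $s_v\prod_{u\in\Pi}s_u$ in $P_G/P_{G\smallsetminus v}$. If $c\in\NN^{A\cup B}$ satisfies $c(A)-c(B)=d$, then $\dim_\kk D(H,W)_c$ is the coefficient of $t^{|c+\mu|+3}\,\mathbf s^{c+\mu}$ in
\[
\Phi\cdot\prod_{ij\in W}(1-t^2s_is_j).
\]
\end{theorem}

We set $R=R_{H^+}$ and $M=M_d(H^+,A\cup B)$. Propositions~\ref{vertex} and~\ref{cycle} show that $\Phi=t^3P^R_M$. So the theorem is a statement about the linear strand
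\[
\cL=\bigoplus_c\big(\Tor^R_{|c|}(M,\kk)_c\big)^* .
\]

We recall its standard description \cite[Chapter~1, Proposition~3.1]{PP}, using total degrees as subscripts. In total degree $i$, the bar complex identifies $\Tor^R_i(M,\kk)$ with the subspace of $R_1^{\otimes i}\otimes M_0$ killed by the multiplication of any two adjacent factors. Dually,
\[
\cL=(U\otimes M_0^*)/U M_1^*,\qquad\text{where } U=T(R_1^*)/(R_2^*).
\]
Here $T$ denotes the tensor algebra, and $R_2^*\subseteq R_1^*\otimes R_1^*$ and $M_1^*\subseteq R_1^*\otimes M_0^*$ are embedded by the duals of the multiplication maps.

Let $X_u,Y_u$ be the basis dual to $x_u,y_u$. We regard these elements as odd, and brackets denote graded commutators. The relations of $U$ are:
\begin{equation}\label{relU}
\begin{aligned}
&X_u^2,\quad Y_u^2,\quad [X_u,X_w],\quad [Y_u,Y_w]&&\text{for all } u,w,\\
&[X_u,Y_w]&&\text{if $u=w$ or $uw$ is a nonedge},\\
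&[X_u,Y_w]+[Y_u,X_w]&&\text{if $uw$ is an edge}.
\end{aligned}
\end{equation}
Let $\gamma_0,\dots,\gamma_d$ be the basis of $M_0^*$ dual to $x^d,x^{d-1}y,\dots,y^d$, and put $\gamma_k=0$ for all other $k$. By \eqref{bundle}, the space $M_1^*$ is spanned by the elements
\begin{equation}\label{relL}
\begin{aligned}
&\rho_{u,k}=X_u\gamma_k+Y_u\gamma_{k-1}&&\text{for $u\in A\cup B$ and $0\le k\le d+1$},\\
&X_{w_e}\gamma_k,\quad Y_{w_e}\gamma_k&&\text{for $e\in W$ and $0\le k\le d$}.
\end{aligned}
\end{equation}

Set $B^+=B\cup\{w_e\mid e\in W\}$. The \term{weight} of a degree $c$ is $c(A)-c(B^+)$. For $i\in A$ and $b\in B^+$, we set $\tau_{ib}=[X_i,Y_b]\in U$. This element has weight zero, and it vanishes if $ib$ is a nonedge. For a marked edge $e=ij$ we abbreviate $m_e=\tau_{iw_e}$. Let $\Lambda$ be the exterior algebra on the $X_i$ and $Y_i$ with $i\in A$.

\begin{lemma}\label{algebra}
Let $U^-$ be the subalgebra of $U$ generated by the $X_b$, $Y_b$, and $\tau_{ib}$, where $b\in B^+$ and $i\in A$. Multiplication gives an isomorphism $U^-\otimes\Lambda\cong U$, and $\Lambda$ commutes with all the $\tau_{ib}$. The part of $U^-$ of weight zero is the algebra
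\[
U^0=\bigotimes_{e\in E(H)\smallsetminus W}\kk[\tau_e]\ \otimes\ \bigotimes_{e\in W}\kk\langle\tau_e,m_e\rangle .
\]
\end{lemma}

\begin{proof}
Let $\widetilde U$ be the algebra defined by those relations in \eqref{relU} that involve a vertex of $A$. As $A$ is an independent set, the relations within $A$ are those of $\Lambda$. In $\widetilde U$ we have
\[
\tau_{ib}=[X_i,Y_b]=-[Y_i,X_b].
\]
The first expression shows that $\tau_{ib}$ commutes with $Y_{i'}$ for all $i'\in A$, and the second shows that it commutes with $X_{i'}$.

Let $E$ be the vector space with basis the $X_b$, the $Y_b$, and the $\tau_{ib}$ for which $ib$ is an edge. The algebra $\Lambda$ acts on $T(E)$ by odd derivations, with $X_i(Y_b)=\tau_{ib}$, $Y_i(X_b)=-\tau_{ib}$, and all other values on the basis equal to zero. By the previous paragraph, $\widetilde U$ and the semidirect product $T(E)\otimes\Lambda$ satisfy each other's defining relations, so they are isomorphic.

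Let $\Theta\subseteq T(E)$ be the span of the remaining relations, which involve only vertices of $B^+$. The ideal of $T(E)$ generated by $\Lambda(\Theta)$ is stable under $\Lambda$. Hence $U=U^-\otimes\Lambda$, with $U^-=T(E)/(\Lambda(\Theta))$. The space $\Theta$ has weight $-2$, and $E$ has no elements of positive weight. So $U^0$ is the free algebra on the $\tau_{ib}$ modulo $\Lambda^2(\Theta)$.

For generators $Z,Z'$ of $\Lambda$ and odd generators $\xi,\eta$ of $T(E)$, we have
\[
ZZ'(\xi^2)=[Z'\xi,Z\xi],\qquad ZZ'[\xi,\eta]=[Z'\xi,Z\eta]-[Z\xi,Z'\eta].
\]
If $b=b'$, or if $b,b'\in B^+$ are not adjacent, the relations on $b,b'$ therefore yield exactly the commutators $[\tau_{ib},\tau_{i'b'}]$. If $b,b'$ are adjacent, they yield exactly the elements
\[
[\tau_{ib},\tau_{i'b'}]-[\tau_{i'b},\tau_{ib'}].
\]
In the latter case we may take $b=j$ and $b'=w_e$, for a marked edge $e=i_0j$. Since $i_0$ is the only neighbor of $w_e$ in $A$, these relations say that $m_e$ commutes with $\tau_{ij}$ for $i\ne i_0$. Thus the relations of $U^0$ say that all pairs of generators commute, apart from the pairs $\tau_e,m_e$.
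\end{proof}

\begin{lemma}\label{module}
The part of $\cL$ of weight $d$ is the left $U^0$-module with generators $g_i$ for $i\in A$, of the degrees in Definition~\ref{defD}, and with relations
\[
\sum_{i\in A}\tau_{ij}g_i\quad(j\in B),\qquad\qquad m_eg_i\quad(e\in W,\ i\in A).
\]
\end{lemma}

\begin{proof}
We first impose only the relations $\rho_{i,k}$ with $i\in A$. Let $Q$ be the quotient of $\Lambda\otimes M_0^*$ by the $\Lambda$-submodule that they generate. For $I\subseteq A$, write $Y_I$ for the product of the $Y_i$ with $i\in I$.

The quotient by the relations with $k\le d$ has basis $Y_I\gamma_k$, for $I\subseteq A$ and $0\le k\le d$. On it, $X_i$ acts as $-Y_i$ composed with the shift $\gamma_k\mapsto\gamma_{k-1}$. The remaining relations are $\rho_{i,d+1}=Y_i\gamma_d$, and they generate the span of the $Y_I\gamma_k$ with $|I|+k>d$. So $Q$ has basis
\[
\{Y_I\gamma_k\mid |I|+k\le d\}.
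\]
In particular, $Q$ vanishes in weights above $d$. Numbering the elements of $A$ from $1$ to $d+1$, its part $Q^d$ of weight $d$ has basis $g_i=(-1)^iY_{A\smallsetminus i}\gamma_0$.

By Lemma~\ref{algebra}, we have $U\otimes_\Lambda Q=U^-\otimes Q$. This module vanishes in weights above $d$, and its part of weight $d$ is $U^0\otimes Q^d$. The module $\cL$ is its quotient by the sum of the spaces $U^-\Lambda\rho$, where $\rho$ runs over the relations in \eqref{relL} at vertices of $B^+$. Each such $\rho$ has weight $-1$. So $\Lambda^r\rho=0$ for $r>d+1$, and the part of $U^-\Lambda\rho$ of weight $d$ is $U^0\Lambda^{d+1}\rho$.

It remains to compute $\Lambda^{d+1}\rho$. Let $\lambda=Z_1\cdots Z_{d+1}$, where $Z_r$ is $X_{i_r}$ or $Y_{i_r}$. Let $\lambda_r$ be the product with $Z_r$ omitted. Since $\lambda$ kills $Q$, for $\xi\in\{X_b,Y_b\}$ we have
\[
\lambda\,\xi\gamma_k=\sum_{r=1}^{d+1}(-1)^{d+1-r}\,[Z_r,\xi]\,\lambda_r\gamma_k .
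\]
For $b=w_e$, where $e=ij$, all these elements lie in $m_eQ^d$. Taking $\lambda=X_iY_I$ and $\xi\gamma_k=Y_{w_e}\gamma_0$ shows that they span it.

Now let $b=j\in B$, and suppose that $h$ of the factors $Z_r$ are of the form $X_{i_r}$. A factor $Y_{i_r}$ contributes to $\lambda\rho_{j,k}$ through $X_j\gamma_k$, and a factor $X_{i_r}$ contributes through $Y_j\gamma_{k-1}$. The two kinds of terms have the same form, and we get
\[
\lambda\rho_{j,k}=(-1)^{h-1}\sum_{r=1}^{d+1}(-1)^{d+1-r}\,\tau_{i_rj}\,Y_{i_1}\cdots\widehat{Y_{i_r}}\cdots Y_{i_{d+1}}\gamma_{k-h}.
\]
The sum vanishes unless $k=h$, and it is alternating in $i_1,\dots,i_{d+1}$. When $k=h$ and the indices are distinct, it equals $\pm\sum_i\tau_{ij}g_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extract}]
Consider the part of $U^0$ of degree one in each of the vertices $w_e$. It is a free right $\kk[\tau]$-module, with basis the elements
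\[
\prod_{e\in W}\tau_e^{\,\beta_e}m_e,\qquad\beta\in\NN^W .
\]
In these degrees, the left ideal $U^0m_e$ is spanned by the products of a basis element with a monomial $\tau^\alpha$ such that $\alpha_e=0$. By Lemma~\ref{module}, the part of $\cL$ of weight $d$ and of degree one in each $w_e$ is therefore
\[
\kk[\tau_e\mid e\in W]\ \otimes\ \Big(\prod_{e\in W}m_e\Big)\ \otimes\ D(H,W).
\]
The middle factor has degree $\mu$. The first factor contributes $\prod_{ij\in W}(1-t^2s_is_j)^{-1}$ to the Poincar\'e series. Multiplication by $t^2s_is_j$ preserves the weight, the degrees in the $w_e$, and the difference between total degree and homological degree. As $\Phi=t^3P^R_M$, the theorem follows.
\end{proof}

\section{Powers of Linear Forms}\label{powers}

\noindent
Let $r\ge2$, and let $\cS$ be a family of nonempty subsets of $\{1,\dots,r\}$ that contains all singletons. For an integer $b\ge1$ and positive integers $\mathbf n=(n_S)_{S\in\cS}$, we set
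\[
h_\cS(b,\mathbf n)=\dim_\kk\Big[\kk[z_1,\dots,z_r]\Big/\Big((z_1+\dots+z_r)+\sum_{S\in\cS}(z_l\mid l\in S)^{n_S}\Big)\Big]_b .
\]
In this section we construct a marked bipartite graph that computes this function.

Consider the directed graph on $A=\{o\}\sqcup\cS$ with the following arcs:
\begin{itemize}
\item an arc $o\to S$ for each $S\in\cS$;
\item an arc $S\to\{l\}$ whenever $l\in S\in\cS$ and $|S|\ge2$.
\end{itemize}
Let $B$ consist of the arcs and one more element $\sigma$. In the bipartite graph $H_\cS$, each arc is adjacent to its tail and its head, and $\sigma$ is adjacent to the singletons. For each $S\in\cS$ we mark the edge that joins the arc $o\to S$ to its head $S$. This defines $W_\cS$, and we set $G_\cS=G(H_\cS,W_\cS)$. Here $d=|\cS|$.

\begin{example}\label{sixteen}
Let $\cS=\{\{1\},\{2\},\{3\}\}$. Then $H_\cS$ consists of three paths of length three from $o$ to $\sigma$, with their middle edges marked. The graph $H_\cS^+$ has $11$ vertices. Adding $v$ and the path $\Pi$ gives a graph $G_\cS$ with $16$ vertices and $28$ edges.
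\end{example}

Given $b$ and $\mathbf n$, we define a degree $c=c(b,\mathbf n)\in\NN^{A\cup B}$ by
\[
c_o=c_\sigma=b,\qquad c_{o\to S}=n_S,\qquad c_{S\to\{l\}}=b,\qquad c_S=1+\sum_{\text{arcs }\alpha\text{ into }S}c_\alpha .
\]
It is an affine function of $(b,\mathbf n)$, and $c(A)-c(B)=d$.

\begin{prop}\label{flows}
We have $\dim_\kk D(H_\cS,W_\cS)_{c(b,\mathbf n)}=h_\cS(b,\mathbf n)$.
\end{prop}

\begin{proof}
For an arc $\alpha\colon i\to i'$, let $\tau_\alpha$ and $\tau'_\alpha$ be the variables of the edges at its tail and at its head. After changing the sign of $\tau'_\alpha$, which does not affect Definition~\ref{defD}(ii), the relation at $\alpha$ is $\tau_\alpha g_i-\tau'_\alpha g_{i'}$.

A monomial of degree $c$ in the free module has the form
\[
[i,\phi,\zeta]=g_i\prod_\alpha\tau_\alpha^{\phi_\alpha}(\tau'_\alpha)^{c_\alpha-\phi_\alpha}\prod_{l}\tau_{\{l\}\sigma}^{\,\zeta_l},
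\]
where $0\le\phi_\alpha\le c_\alpha$ and $\zeta\in\NN^r$ has $|\zeta|=b$. Put $\zeta_S=\zeta_l$ if $S=\{l\}$, and $\zeta_S=0$ if $|S|\ge2$. The condition on the degree at $S\in\cS$ reads
\begin{equation}\label{conservation}
\zeta_S+\sum_{\alpha\text{ out of }S}\phi_\alpha=\delta_{S,i}+\sum_{\alpha\text{ into }S}\phi_\alpha ,
\end{equation}
and the condition at $o$ follows from these. Thus $\phi$ is a flow that delivers $\zeta_l$ units to each $\{l\}$, with one unit starting at $i$ and the other $b-1$ units starting at $o$. In particular, the bounds $\phi_{S\to\{l\}}\le b$ hold automatically.

Call $[i,\phi,\zeta]$ a \emph{state} if $\phi$ is nonnegative, $|\zeta|=b$, and \eqref{conservation} holds, with no upper bounds on $\phi$. Then $D(H_\cS,W_\cS)_c$ is the vector space spanned by the states, modulo the following relations:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $[i,\phi+\ee_\alpha,\zeta]=[i',\phi,\zeta]$ for each arc $\alpha\colon i\to i'$;
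\item $\sum_l\,[\{l\},\phi,\zeta+\ee_l]=0$, where $|\zeta|=b-1$ and $\phi$ is a flow from $o$ that delivers $\zeta$;
\item $[i,\phi,\zeta]=0$ if $\phi_{o\to S}\ge n_S$ for some $S$.
\end{enumerate}
Indeed, (a) and (b) come from Definition~\ref{defD}(i), and (c) with equality comes from Definition~\ref{defD}(ii). Dropping the upper bounds changes nothing, since the new states, and all terms of the new relations, vanish by (c).

The relations (a) identify all states with the same $\zeta$. To see this, first use an arc $o\to i$ to reach a state with $i=o$. If now $\phi_{S\to\{l\}}>0$, then $\phi_{o\to S}>0$. Apply (a) along $o\to S$ and along $S\to\{l\}$, and return to $o$ along $o\to\{l\}$. This reroutes one unit through the direct arc. Repeating, we reach the unique state with $i=o$ in which only the direct arcs $o\to\{l\}$ are used.

So the quotient by (a) is $\kk[z_1,\dots,z_r]_b$, where $[i,\phi,\zeta]$ corresponds to $z^\zeta$. The relations (b) become the multiples of $z_1+\dots+z_r$. Finally, we always have $\phi_{o\to S}\le\sum_{l\in S}\zeta_l$, and equality is attained by routing through $S$ all the units bound for elements of $S$. So the relations (c) become the monomials of degree $b$ in the ideals $(z_l\mid l\in S)^{n_S}$.
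\end{proof}

Combining this with Theorem~\ref{extract}, we get:

\begin{cor}\label{determines}
The function $h_\cS$ is determined by $P_{G_\cS}$, by a rule that does not depend on the field.
\end{cor}

\section{Transcendence}\label{transcendence}

\noindent
A power series $F$ in variables $\mathbf z$ is \term{D-finite} if its partial derivatives span a finite-dimensional vector space over $\mathbb C(\mathbf z)$. We use the following standard facts; see \cite{Li1,Li2}.
\begin{enumerate}[label=\textnormal{(D\arabic*)}]
\item Algebraic power series are D-finite, and the D-finite series form a ring.
\item If $\sum f(a)\mathbf z^a$ is D-finite and $\psi\colon\NN^k\to\NN^m$ is an affine map, then $\sum f(\psi(b))\mathbf w^b$ is D-finite.
\item A series in one variable is D-finite exactly when its coefficients satisfy a nontrivial linear recurrence with polynomial coefficients.
\end{enumerate}
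Statement (D2) follows from closure under Hadamard products and specialization. One takes the Hadamard product of $\big(\sum f(a)\mathbf z^a\big)\prod_j(1-w_j)^{-1}$ with the rational series $\sum_b\mathbf z^{\psi(b)}\mathbf w^b$, and then sets $\mathbf z=\one$.

\begin{prop}\label{dfinite}
If $P_{G_\cS}$ is algebraic, then the generating function of $h_\cS$ is D-finite.
\end{prop}

\begin{proof}
The class of algebraic power series is closed under products, under division by units, and under taking the coefficient of a fixed power of one variable. Thus $P_{G_\cS\smallsetminus v}$ is algebraic, and so is the series displayed in Theorem~\ref{extract}. By Proposition~\ref{flows}, the number $h_\cS(b,\mathbf n)$ is the coefficient of that series at an exponent which is an affine function of $(b,\mathbf n)$. Now apply (D1) and (D2).
\end{proof}

We first treat positive characteristic. For three variables, the algebras in Section~\ref{powers} are those that arise in the work of Han and Monsky \cite{HM} on Hilbert--Kunz functions. We need only one of their graded pieces.

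\begin{theorem}\label{charp}
Let $G$ be the graph in Example~\ref{sixteen}. If $\operatorname{char}\kk=p>0$, then $P_G$ is transcendental.
\end{theorem}

\begin{proof}
Take $b$ and the three numbers $n_S$ all equal to $n\ge2$. Then $h_\cS$ is the dimension of $\kk[x,y]/(x^n,y^n,(x+y)^n)$ in degree $n$. The form $(x+y)^n$ lies in the span of $x^n$ and $y^n$ exactly when $n$ is a power of $p$. Therefore
\begin{equation}\label{lucas}
h_\cS\big(n,(n,n,n)\big)-(n-2)=
\begin{cases}1&\text{if $n$ is a power of $p$},\\0&\text{otherwise.}\end{cases}
\end{equation}
A sequence that satisfies a nontrivial linear recurrence with polynomial coefficients, and has arbitrarily long runs of zeros, is eventually zero. So the generating function of \eqref{lucas} is not D-finite, and by (D2) neither is that of $h_\cS$. The result follows from Proposition~\ref{dfinite}.
\end{proof}

In characteristic zero, we use the following obstruction to D-finiteness.

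\begin{lemma}\label{cone}
Let $F=\sum_{a\in\NN^m}f(a)\mathbf z^a$ be a D-finite series whose coefficients are nonnegative integers, bounded by a polynomial in $a$. If the support of $f$ is closed under addition, then the closed convex cone $C$ that it spans is polyhedral.
\end{lemma}

\begin{proof}
We may assume that $F\ne0$. Choose a vector $\mathbf F$ of partial derivatives of $F$, including $F$ itself, that is a basis for the span of all the derivatives. Then $\partial_j\mathbf F=A_j\mathbf F$ for matrices $A_j$ of rational functions. Let $\Delta\ne0$ be a common denominator of their entries.

The dual cone $C^\vee$ contains $\mathbb R^m_{\ge0}$, so $\one$ lies in its interior. Let $\omega$ be a boundary point of $C^\vee$, and set $\rho=(e^{-\omega_1},\dots,e^{-\omega_m})$. Since $\rho^a\le1$ on the support of $f$, the series $F$ converges in a neighborhood of $u\rho$ for $0\le u<1$. If $u>1$, then $\omega-(\log u)\one\notin C^\vee$. Hence $(u\rho)^a>1$ for some $a$ in the support, and the multiples of $a$ make $F(u\rho)$ diverge. So $F(u\rho)$, as a series in $u$, has radius of convergence $1$. By Pringsheim's theorem, it is singular at $u=1$.

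If $\Delta(\rho)\ne0$, then $\mathbf F(u\rho)$ satisfies a linear differential system that is regular at $u=1$, and so it extends across $u=1$. Therefore $\Delta(\rho)=0$. The same applies to $\lambda\omega$ for every $\lambda>0$. Exponential functions of $\lambda$ with distinct rates are linearly independent, so $\omega\cdot a=\omega\cdot a'$ for two distinct exponents $a,a'$ of $\Delta$.

We have shown that the boundary of $C^\vee$ lies in a finite union of hyperplanes. As $C^\vee$ is a closed convex cone of full dimension, it is a union of closed chambers of this arrangement. Hence $C^\vee$ is polyhedral, and so is $C$.
\end{proof}

We recall two results on $\Mbar_{0,n}$, over an algebraically closed field of characteristic zero. Set $r=n-1$.

Kapranov \cite{Ka} showed that $\Mbar_{0,n}$ is an iterated blow-up of $\PP^{r-2}$. One takes $r$ points in linearly general position. One then blows up, in order of increasing dimension, the strict transforms of the linear spans $L_S$ of the subsets $S$ with $1\le|S|\le r-3$. Thus the Picard group is free on the hyperplane class $\eta$ and the exceptional divisors $E_S$. The sections of $b\eta-\sum m_SE_S$ are the forms of degree $b$ that vanish to order at least $m_S$ along each $L_S$.

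\begin{theorem}[\cite{CLTU}]\label{cltu}
For $n\ge10$, the closure of the cone of effective divisors on $\Mbar_{0,n}$ is not polyhedral.
\end{theorem}

The link between powers of linear forms and orders of vanishing is Macaulay duality, as in \cite{EI}. It was applied to Cox rings in \cite{SX}.

\begin{proof}[Proof of Theorem~\ref{moduli}]
We may assume that $\kk$ is algebraically closed. Let $\cS$ consist of the subsets of $\{1,\dots,r\}$ with $1\le|S|\le r-3$, and set $G_n=G_\cS$.

Let $Z$ be the span of $z_1,\dots,z_r$ modulo $z_1+\dots+z_r$. The vectors $z_l$ define $r$ points in linearly general position in the projective space of lines in $Z$. The algebra $\Sym Z$ acts by differentiation on polynomial functions on $Z$, and in characteristic zero this gives a perfect pairing in each degree. A form of degree $b$ is orthogonal to the part of degree $b$ of $(z_l\mid l\in S)^{n_S}$ exactly when it vanishes to order at least $b-n_S+1$ along $L_S$. For $b\ge0$ and $\mathbf k\in\NN^\cS$, set
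\[
f(b,\mathbf k)=h^0\Big(\Mbar_{0,n},\ b\eta-\sum_{S\in\cS}(b-k_S)E_S\Big).
\]
Then $f(b,\mathbf k)=h_\cS(b,\mathbf k+\one)$ for $b\ge1$, and $f(0,\mathbf k)=1$. A nonzero form of degree $b$ vanishes to order at most $b$ along $L_S$, so the remaining line bundles have no sections. The first assertion now follows from Corollary~\ref{determines}.

Suppose that $P_{G_n}$ is algebraic. By Proposition~\ref{dfinite}, the generating function of $f$ is D-finite. We have $f(b,\mathbf k)\le\binom{b+r-2}{r-2}$. Up to a linear change of coordinates, the support of $f$ is the monoid of effective divisor classes. By Lemma~\ref{cone}, the closure of the effective cone is polyhedral. Theorem~\ref{cltu} gives $n\le9$.
\end{proof}

We can now prove our main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
The assertion about $16$ vertices is Theorem~\ref{charp}. Setting variables equal to zero preserves algebraicity. So $P_G$ is transcendental as soon as the series of some induced subgraph of $G$ is. The disjoint union of $G_{10}$ and the graph in Example~\ref{sixteen} therefore has a transcendental series over every field. Finally, the proportion of graphs on $n$ vertices that contain a fixed graph as an induced subgraph tends to $1$.
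\end{proof}

\section{Dependence on the Characteristic}\label{char}

\noindent
We close with a consequence for the total Betti numbers. Write $P_G^{(p)}(t)=\sum_i\beta^{R_G}_i(\kk)\,t^i$ for the one-variable Poincar\'e series over a field of characteristic $p\ge0$.

For a monomial ideal, Berglund's formula \cite{Be} involves the field only through the homology of finitely many finite simplicial complexes. So all but finitely many primes give the same series as characteristic zero. For binomial edge ideals, every prime can be exceptional. This is analogous to Singh's example \cite{Si} of a local cohomology module with $p$-torsion for all $p$.

\begin{theorem}\label{characteristic}
Let $G$ be the graph in Example~\ref{sixteen}. Then $P_G^{(p)}(t)\ne P_G^{(0)}(t)$ for every prime $p$, and infinitely many of the series $P_G^{(p)}(t)$ are distinct.
\end{theorem}

\begin{proof}
Let $R_\ZZ$ be the binomial edge ring of $G$ over $\ZZ$. The proof of Lemma~\ref{pieces} shows that it is free over $\ZZ$. The abelian groups $\Tor^{R_\ZZ}_i(\ZZ,\ZZ)$ are finitely generated, since $R_\ZZ$ is Noetherian. By the universal coefficient theorem, each multigraded Betti number in characteristic $p$ is at least the corresponding number in characteristic zero. Moreover, for a fixed homological degree, equality holds in all multidegrees for all but finitely many $p$.

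In characteristic zero, the left side of \eqref{lucas} vanishes for all $n\ge2$. By Corollary~\ref{determines}, the multigraded series in characteristic $p$ is therefore different from the one in characteristic zero. The inequality above rules out cancellation, so some total Betti number is strictly larger in characteristic $p$. The first homological degree in which this happens tends to infinity with $p$. Hence each series occurs for only finitely many primes.
\end{proof}

It remains open whether $P_G^{(p)}(t)$ can be irrational. Our argument isolates one weight of one strand of the resolution, and it does not control the other contributions that are added to it when the multigrading is forgotten. It would also be interesting to characterize the graphs for which $P_G$ is rational. These form a class closed under induced subgraphs, which contains the strongly chordal claw-free graphs. Our examples use induced cycles in an essential way, and we do not know whether this class contains all chordal graphs.

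\end{document}
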